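# Mass Growth in One-Dimensional Aggregation-Annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study diffusing clusters of $n$ species on the line, where like clusters merge and unlike clusters annihilate. For equal initial densities, we prove that the average cluster mass has a growth exponent $z_n$, and that $[2+3.4(n-1)]^{-1}\le z_n\le[2+3.1(n-1)]^{-1}$. The heuristic value $[2+4(n-1)]^{-1}$ is therefore too small for every $n\ge2$. For two species we obtain $0.1883\le z_2\le0.1927$. The bounds follow from an exact moment equation and from the interlacing of non-intersecting Brownian paths.

PACS numbers: 02.50.-r, 05.40.-a, 82.20.-w

Diffusion-controlled reactions on the line are among the few nonequilibrium systems whose densities can be computed exactly [1]. Quantities that depend on the history of a particle are much harder. The probability that a fixed site is never visited is known [2], and that solution has been made rigorous and extended to square-root boundaries [3]. When the observer itself diffuses, only special cases have been solved.

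The aggregation-annihilation process of Ben-Naim and Krapivsky [4] poses a problem of this kind. They solved the rate equations and gave the heuristic estimate $z_n=1/(4n-2)$ for the mass growth exponent in one dimension. Their simulations gave larger values, and they suggested a rigorous study. Later simulations of an equivalent model gave $1-2z_2=0.6193(3)$ [5], very close to an exponent of the disordered problem [6]. The related survival exponent of a diffusing test particle has been studied perturbatively [7], numerically [8], and by expansion about two dimensions [9]. To our knowledge, neither the existence of $z_n$ nor the failure of the heuristic value has been proved for any $n\ge2$.

Here we prove both. The model is that of Ref. [4]. Initially, each site of $\mathbb Z$ holds a monomer, with species chosen independently and uniformly among $n\ge2$. Clusters hop to a random neighboring site at unit rate. On meeting, like clusters merge and unlike clusters disappear. Let $c(t)$ and $m(t)$ be the cluster and mass densities. Our main result is

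$$
\frac{m(t)}{c(t)}=t^{z_n+o(1)},\qquad z_n=\frac1{2+\alpha_n(n-1)},\qquad 3.1\le\alpha_n\le3.4. \tag{1}
$$

The heuristic estimate corresponds to $\alpha_n=4$. Sharper bounds for any given $n$ follow from Eq. (25). We first reduce the problem to pure coalescence, then show that the exponent exists and equals a Brownian exponent, and finally bound the latter.

Place arrows from each site to each neighbor at rate $1/2$. They move the clusters, and they also define purely coalescing *walkers* started from all sites. The *length* $\ell$ of a walker is the number of initial sites merged into it. Each walker carries at most one cluster. Given the arrows, the contents of different walkers are independent and symmetric in the species. If two colliding walkers carry clusters with probabilities $\pi'$ and $\pi''$, the merged walker does so with probability $\pi'+\pi''-\pi'\pi''/s$, where

$$
s=\frac n{2n-1}.
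$$

Thus $1-\pi'/s$ is multiplicative, and a walker of length $\ell$ carries a cluster with probability $s(1-\nu^\ell)$, where $\nu=-(n-1)/n$.

Let $X$ be the walker from the origin, $M(t)$ its number of collisions, and $\ell_i$ the lengths of its collision partners. The mass density is the survival probability of the monomer on $X$, so

$$
m(t)=\mathbb E\prod_{i=1}^{M(t)}s_{\ell_i},\qquad s_\ell=s+(1-s)\nu^\ell\in[1/n,1]. \tag{2}
$$

Such generating-function representations are standard in persistence problems [2,7,9].

We shall use the self-duality of coalescing walks and their convergence to coalescing Brownian motions [10,11]. The dual walks live on bonds, run backward in time, and form a coalescing system with the same rates. A site is occupied exactly when the two adjacent dual walks do not meet, and their endpoints then enclose its initial sites. The walker density is $\rho(t)\simeq(\pi t)^{-1/2}$.

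Let $N_r(t,t')$ count the collisions of $X$ during $(t,t']$ when all sites are refilled at time $r\le t$. It is nondecreasing in $r$, independent of the arrows before $r$, and distributed as $N_0(t-r,t'-r)$. Four estimates are needed. Below, $C$ denotes a constant that may change from line to line.

(i) Call a bond open if the walks from its two ends have not met. *Any $k$ distinct bonds are all open at time $t$ with probability at most $\rho(t)^k$.* This is negative correlation of the type used by Arratia [10]. The conditional probability that a bond stays open is a martingale and increases with its gap. A jump changes at most two open gaps, in opposite directions, so the product of these martingales is a supermartingale. By duality, the same bound holds for $k$ occupied sites. Also, walkers of a given length have density at most $\rho^2$, and hence $c(t)\simeq s(\pi t)^{-1/2}$.

(ii) *For every $\lambda>0$, $t\ge1$ and $T\ge2$,*

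$$
\mathbb E\,e^{\lambda N_{t/2}(t,2t)}\le C_\lambda,\qquad \mathbb E\,e^{\lambda M(T)}\le T^{C_\lambda}. \tag{3}
$$

A walk moves farther than $k\sqrt t$ within time $2t$ with a probability that decays faster than any exponential in $k$, uniformly in $t\ge1$. Since paths do not cross, the same holds for the event that $X$ absorbs a walker which at time $t$ was farther than $k\sqrt t$ from $X(t/2)$. By (i), the number of walkers within that distance has exponential moment at most $\exp(Cke^\lambda)$. Summing over $k$ with the Cauchy–Schwarz inequality gives the first bound. For the second, split $(1,T]$ into dyadic intervals and note that alternate variables $N_{t/2}(t,2t)$ are independent. The displacement bound also controls $M(1)$.

(iii) *Given $\eta,K>0$, there is a $q_0$ such that the following holds with probability at least $1-\Lambda^{-K}$, for large $\Lambda$ and all $t\ge1$. The walkers absorbed by $X$ during $(\Lambda^\eta t,\Lambda t]$ originate within $\sqrt{\Lambda t}\ln\Lambda$ of the origin, and at most $q_0$ of them have length $\le\sqrt t\ln\Lambda$.*

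The first claim is the displacement bound. For the second, cover the time interval by $\lceil2/\eta\rceil$ windows $(\tau,\Lambda^{\eta/2}\tau]$. Apart from a probability smaller than any power of $\Lambda$, the walkers absorbed in one window originate within $\sqrt\tau\Lambda^{\eta/4}\ln\Lambda$. If $2k$ of them are short, alternate ones provide $k$ disjoint pairs of bonds, open at time $\tau$, each with separation at most $\sqrt t\ln\Lambda$. By (i), this has probability at most $(C\Lambda^{-\eta/4}\ln^2\Lambda)^k$. A large fixed $k$ suffices.

(iv) *As $t\to\infty$, $\mathbb E\,s^{N_0(t,\Lambda t)}$ converges to its value $G(\Lambda)$ for coalescing Brownian motions.* By (i), with probability close to one all relevant walkers at time $t$ descend from a fine finite grid on the scale $\sqrt t$. The paths and meeting times of finitely many walks converge jointly, which proves the claim. Equation (3) and Jensen's inequality give $G(\Lambda)\ge\Lambda^{-C}$ for $\Lambda\ge2$.

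We now show that for every $0<s<1$ there is an exponent $\gamma(s)$ with

$$
\mathbb E\,s^{M(T)}=T^{-\gamma+o(1)},\qquad G(\Lambda)=\Lambda^{-\gamma+o(1)}. \tag{4}
$$

Fix a large $\Lambda$ and put $t_j=\Lambda^j$. Then $M(t_k)\le Z+Y$, where

$$
Z=\sum_{j<k}N_{t_j}(2t_j,t_{j+1}),\qquad Y=M(1)+\sum_{j<k}N_{t_j/2}(t_j,2t_j).
$$

Each sum has independent terms. For $\xi>1$, Hölder's inequality and Eq. (3) give

$$
\mathbb E\,s^{M(t_k)}\ge(\mathbb E\,s^Z)^\xi\,\bigl(\mathbb E\,s^{-Y/(\xi-1)}\bigr)^{1-\xi}\ge(\mathbb E\,s^Z)^\xi\,C_\xi^{-k}.
$$

The factors of $\mathbb E\,s^Z$ tend to $G(\Lambda-1)$. Letting $k\to\infty$, $\Lambda\to\infty$ and $\xi\to1$ in this order, we obtain

$$
\liminf_{T\to\infty}\frac{\ln\mathbb E\,s^{M(T)}}{\ln T}\ge\limsup_{\Lambda\to\infty}\frac{\ln G(\Lambda)}{\ln\Lambda}. \tag{5}
$$

For the converse, let $d_j=\sqrt{t_j}\ln\Lambda$. Call $j$ good if, at time $t_j$, no run of more than $d_j$ empty sites lies within distance $d_{j+1}$ of $X(t_j)$. Refill the lattice at time $t_j$. If $j$ is good, any walker of the refilled system that originates in this region and has length above $d_j$ is also an original walker. By (iii) and (iv), with $K$ large, all sufficiently late good blocks satisfy

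$$
\mathbb E\bigl[s^{N_0(t_j,t_{j+1})}\,\big|\,\text{arrows before }t_j\bigr]\le\theta\equiv3s^{-q_0}G\bigl((\Lambda-1)\Lambda^{-\eta}\bigr).
$$

If $j$ is bad, then one of $C\sqrt\Lambda$ walks, started at time zero on a grid of spacing $\lfloor d_j/4\rfloor$ through the origin, has moved by more than $d_j/4$ at time $t_j$. For a set $I$ of indices, choose one such walk and one sign for each $j\in I$. Add the signed displacements, stopped at $t_j$ and divided by $\sqrt{t_j}$. The sum is a martingale with jumps at most 2 and predictable quadratic variation at most $\sum_{i,j\in I}\Lambda^{-|i-j|/2}\le3|I|$. The exponential martingale bound and a union bound show that all of $I$ is bad with probability at most $(C_\lambda\Lambda^{1/2-\lambda/4})^{|I|}$, for any $\lambda$.

Consequently, more than $\eta k$ of the first $k$ blocks are bad with probability at most $2^k\Lambda^{-Kk}\le\theta^k$. The product of $s^{N_0(t_j,t_{j+1})}/\theta$ over late good blocks is a supermartingale. Hence $\mathbb E\,s^{M(t_k)}\le C_\Lambda\theta^{(1-\eta)k}$, which is trivial if $\theta\ge1$. Letting $k\to\infty$, $\Lambda\to\infty$ and $\eta\to0$ bounds the lattice upper limit by the Brownian lower limit. With Eq. (5), this proves Eq. (4).

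The exponent $\gamma$ is concave in $\ln s$, and so continuous. In Eq. (2) at time $T$, partners longer than $\ln T$ contribute factors $s+o(1)$. By (iii), the other partners number at most $M(T^\eta)+q_0$, except with probability $T^{-K}$. By Eq. (3) and Hölder's inequality, used in both directions, they change the exponent by an amount that vanishes as $\eta\to0$. Therefore $m(T)=T^{-\gamma+o(1)}$, and

$$
z_n=\tfrac12-\gamma(s). \tag{6}
$$

It remains to bound $\gamma$. From now on we work in the Brownian limit, where $\rho=(\pi t)^{-1/2}$ and collisions occur at rate $\rho/2t$ per unit length. For $0<t\le1$, give each walker the weight $\ell^qs^N$, where $N$ is its number of collisions during $(t,1]$. Let $U_q(t)$ be the mean weight per unit length. Translation and scale invariance give $U_1(t)=G(1/t)$. When lengths $a$ and $b$ merge into $\ell=a+b$, the total weight changes by $\Delta_qs^N$, where $N$ refers to the merged walker and

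$$
\Delta_q=\ell^q-s(a^q+b^q).
$$

On the lattice, a walker corresponds to two adjacent dual walks that do not meet. Collisions occur at unit rate wherever three adjacent dual walks do not meet. In the limit, a typical walker therefore comes with two, and a typical collision with three, Brownian paths issued from its position and conditioned not to intersect. Take this position as origin and $\sqrt t$ as the unit of length. The endpoints have density proportional to $\prod_{i<j}|u_i-u_j|\,e^{-|u|^2/2}$, and given the endpoints the paths are non-intersecting bridges [12]. We denote these two averages by $\mathbb E_2$ and $\mathbb E_3$. The gaps between the endpoints are $\ell$ in the first case and $a,b$ in the second.

Given the outermost paths $L$ and $R$, the dual paths outside them are coalescing Brownian motions absorbed at $L$ and $R$. These fix the positions of all other walkers. The conditional mean of $s^N$ is thus one and the same functional $H[L,R]$ in both cases. Write $H_2(\ell)$ and $H_3(a,b)$ for its averages at given gaps, with the dependence on $t$ understood. We arrive at the exact relations

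$$
U_q=\rho\,t^{q/2}\,\mathbb E_2[\ell^qH_2],\qquad t\dot U_q=\tfrac12\rho\,t^{q/2}\,\mathbb E_3[\Delta_qH_3]. \tag{7}
$$

These equations do not close, but $H$ is monotone: *it does not decrease when $R$ moves to the right or $L$ to the left.* To see this, run free coalescing dual paths from all positive starting points. Those that avoid $R$ start from a half-line $(x_1,\infty)$. The walkers to the right sit at $x_1$ and at the points beyond it where the dual endpoints jump. Raising $R$ replaces $x_1$ by some $x'\ge x_1$, deletes the walkers in between, and leaves the rest unchanged. Drive both configurations by the same forward flow. If the walker at $x'$ reaches the tagged walker before merging with its right neighbor, then the walker at $x_1$ also arrives separately from that neighbor. So $N$ cannot increase. The left side is treated in the same way.

This monotonicity has two consequences. First, non-intersecting bridges from the origin to $u$ are the eigenvalues of a Hermitian Brownian bridge from $0$ to ${\rm diag}(u)$ [13]. The eigenvalues of a $2\times2$ principal block interlace those of the $3\times3$ matrix. Hence the mean of $H$ at endpoints $u_1,u_2$ is at most its mean at $u_1,u_2,u_3$, wherever $u_3$ lies. Multiply by $|u_1-u_2|^{q+1}$, average over independent standard Gaussians $u_i$, and symmetrize. The means of $|u_1-u_2|$ and $\prod_{i<j\le3}|u_i-u_j|$ are $2/\sqrt\pi$ and $3/\sqrt\pi$, so

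$$
2\,\mathbb E_2[\ell^qH_2]\le\mathbb E_3\!\left[\frac{a^{q+1}+b^{q+1}+\ell^{q+1}}{ab\ell}\,H_3\right]. \tag{8}
$$

Second, the usual time change turns the bridges into Brownian motions with drifts $u_i$, started at the origin and conditioned never to intersect. For two paths the center and the gap are independent. The gap $g$ has drift $\ell\coth(\ell g/2)$, which increases with $\ell=u_2-u_1$. Increasing $\ell$ at fixed center thus moves both paths outward under a common noise, and $H_2$ is nondecreasing.

For three paths we use the drifted form of Warren's construction [14]. It states that, for $u_1<u_2<u_3$, three Brownian motions of drift $u_3$, started at the origin and reflected off the two-path process so as to interlace it, form the three-path process. The top path is $\sup_{\tau'\le\tau}[R(\tau')+\mathcal B(\tau)-\mathcal B(\tau')]$, where $R$ is the upper path of the pair and $\mathcal B$ is an independent drifted motion. It increases with $R$, and the bottom path behaves symmetrically. Spreading $u_1,u_2$ at fixed sum therefore moves both outer paths outward. Together with reflection symmetry, this gives, in the sense of distributions,

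$$
(2\partial_a-\partial_b)H_3\ge0,\qquad(2\partial_b-\partial_a)H_3\ge0. \tag{9}
$$

We use Eqs. (7)–(9) to construct monotone quantities. Choose a trial value $\alpha\in[3.1,3.4]$ and set

$$
\zeta=\frac1{2+\alpha(n-1)}<\frac15,\qquad\beta=2\zeta,\qquad p=\beta+2,\qquad\Phi_\pm=U_\beta\pm\frac{\epsilon\,U_p}{2t},
$$

where $0<\epsilon<1/p$. Since $H_2$ is nondecreasing, $\mathbb E_2[\ell^\beta H_2]\le C\,\mathbb E_2[\ell H_2]$. Since $H_2\le1$ and $\ell$ has all moments, Hölder's inequality gives $\mathbb E_2[\ell H_2]\le C_\eta(\mathbb E_2[\ell^\beta H_2])^{1-\eta}$ for small $\eta>0$. Equations (4), (6) and (7) then yield $U_\beta=t^{\zeta-z_n+o(1)}$ as $t\to0$. Moreover, $\Phi_\pm(1)=(1\pm\epsilon p)U_\beta(1)>0$. Therefore

$$
\dot\Phi_+\ge0\ \text{ implies }\ z_n\le\zeta,\qquad\dot\Phi_-\le0\ \text{ implies }\ z_n\ge\zeta. \tag{10}
$$

Introduce polar coordinates by $(\ell,a,b)=\sqrt2\,r\,(c_0,c_+,c_-)$, with $c_0=\cos\phi$ and $c_\pm=\cos(\pi/3\mp\phi)$. By symmetry we may take $0\le\phi\le\pi/6$. With $y=2\sin\phi$ one has $4c_+c_-=1-y^2$, and $\mathbb E_3$ has weight proportional to $r^4e^{-r^2/2}(1-y^2)\,dr\,dy$. Define

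$$
\langle f\rangle=\frac32\int_0^1f\,(1-y^2)\,dy,\qquad D_q=c_0^q-s(c_+^q+c_-^q),
$$

$$
J=\frac{c_0^{p+1}+c_+^{p+1}+c_-^{p+1}}{c_0},\qquad h=\frac{2J}{1-y^2}-(p+3)D_p,
$$

$$
A(y)=\int_0^\infty r^{4+\beta}e^{-r^2/2}H_3\,dr,\qquad B(y)=\int_0^\infty r^{4+\beta}e^{-r^2/2}(r^2-p-3)H_3\,dr.
$$

Integration by parts shows that $B$ is $A$ with $H_3$ replaced by $r\partial_rH_3$. The directions in Eq. (9) make angles $\pm\pi/3$ with the axis $\phi=0$. Integrating Eq. (9) over $r$ thus gives

$$
-B/T_-\le A'\le B/T_+,\qquad T_\pm=2c_0\tan(\pi/3\pm\phi). \tag{11}
$$

In particular, $B\ge0$ and $A$ is Lipschitz. By Eqs. (7) and (8), $\pm\dot\Phi_\pm$ is at least a positive multiple of $\pm\langle D_\beta A\rangle+\epsilon\langle D_pB-hA\rangle$. Put

$$
F[f](y)=\frac32\int_y^1\bigl(f(v)-\langle f\rangle\bigr)(1-v^2)\,dv,\qquad P=\tfrac32(1-y^2)D_p,
$$

and note that $F[f]\ge0$ for nondecreasing $f$. After integration by parts the last expression becomes

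$$
\bigl(\pm\langle D_\beta\rangle-\epsilon\langle h\rangle\bigr)\langle A\rangle+\int_0^1\Bigl\{\bigl(\pm F[D_\beta]-\epsilon F[h]\bigr)A'+\epsilon PB\Bigr\}dy. \tag{12}
$$

We shall prove, for an explicit constant $\omega$, that

$$
0\le F[D_\beta]\le\omega Q,\qquad PT_-+F[h]\ge20Q,\qquad PT_+-F[h]\ge30Q, \tag{13}
$$

where $Q=y(1-y^2)(0.211-0.109y^2)$. Take $\epsilon=\omega/20$ for the upper sign and $\epsilon=\omega/30$ for the lower sign. By Eq. (13), the coefficient of $A'$ in Eq. (12) then lies between $-\epsilon PT_+$ and $\epsilon PT_-$. By Eq. (11), the integrand is nonnegative. Thus

$$
\pm\langle D_\beta\rangle\ge\epsilon\langle h\rangle\quad\text{implies}\quad\pm\dot\Phi_\pm\ge0, \tag{14}
$$

and the unknown function $H$ has been eliminated.

To prove the first part of Eq. (13), let $\kappa=2^{1-\beta}s$. We have $2s=[1+(\alpha-2)\zeta]/[1-(2-\alpha/2)\zeta]$, whose logarithm lies between $1.42\zeta$ and $1.7\zeta$. Hence $1\le\kappa\le1+\zeta/3$. With $x=\sqrt3\tan\phi$, write $D_\beta=c_0^\beta(1-\kappa\chi)$, where $\chi=[(1+x)^\beta+(1-x)^\beta]/2$. Differentiation gives

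$$
\frac{1-y^2}{y}D_\beta'=\frac\beta4c_0^{\beta-2}\Bigl[3\kappa(1-\beta)(1-x^2)\sum_{j\ge0}b_jx^{2j}+(1-y^2)(\kappa\chi-1)\Bigr], \tag{15}
$$

with $b_j=\prod_{i=2}^{2j+1}(1-\beta/i)$. This is nonnegative, because $1-x^2\ge1-y^2$ and $3\kappa(1-\beta)>1$. Since the $b_j$ decrease, $(1-x^2)\sum b_jx^{2j}\le1-(1-b_1)x^2$. Also $c_0^{\beta-2}\le1+(1-\beta/2)x^2/3$, $c_0^{\beta-2}(1-y^2)\le1$ and $\chi\le1$. So Eq. (15) is at most

$$
\omega=\frac\beta4\Bigl[3\kappa(1-\beta)\max\Bigl(1,\ \frac43-\beta+\frac{\beta^2}6\Bigr)+\kappa-1\Bigr]. \tag{16}
$$

It follows that $0\le F[D_\beta]\le\omega F[f]$ for $f=-\frac12\ln(1-y^2)$, whose mean is $\langle f\rangle=\frac56-\ln2$. The Taylor coefficients of the odd function $F[f]$ are positive from order $y^5$ on, and all coefficients sum to $F[f](1)=0$. Their partial sums, which are the coefficients of $F[f]/[y(1-y^2)]$, are therefore negative after the first. The first two are $\frac32\langle f\rangle<0.211$ and $\langle f\rangle-\frac14<-0.109$. Hence $F[f]\le Q$.

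For the other two parts we need bounds on $D_p$, $J$ and $T_\pm$. Using $c_\pm\le c_0$, $s\le2/3$ and $c_0^\beta\ge0.944$, we get $D_p\ge c_0^\beta D_2\ge0.944(8-5y^2)/12$. Using $c_-\le c_+$, we get $-dD_p/d\phi\ge\frac p2(c_0^\beta+sc_+^\beta)\sin2\phi$. Since $pc_0^\beta\ge2$ and $sc_+^\beta\ge\kappa/2$,

$$
P\ge0.118(1-y^2)(8-5y^2),\qquad-\frac{dD_p}{d(y^2)}\ge\frac38. \tag{17}
$$

The $\phi$ derivative of the numerator of $J$ is $p+1$ times

$$
-c_0^p\sin\phi+c_+^p\sin(\pi/3-\phi)-c_-^p\sin(\pi/3+\phi).
$$

As a function of $p$, this sum of three exponentials has at most two zeros, counted with multiplicity. It vanishes at $p=1$ and $p=3$ and is negative for large $p$, so it is positive in between. Thus $J$ increases with $y$, and $J\le J(1)\le3/2$. Furthermore, $\int_0^1J\,dy=2\int_0^1(1-v^2)^{p/2}dv\ge1.26$. Together with Eq. (17) and $F[y^2]=\frac3{10}y(1-y^2)^2$, this yields

$$
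F[h]\ge y(1-y^2)\bigl[1.89+0.56(1-y^2)\bigr]. \tag{18}
$$

Since $D_p(0)=1-\kappa/4\le3/4$, we also have $\langle h\rangle\ge3.78-5.4\,(\frac34-\frac3{40})>0$. Therefore

$$
F[h]\le\tfrac92(1-y)-5\int_y^1P\,dv. \tag{19}
$$

Next, $T_-(1)=1$ and $T_-'=-1-\tan(\frac\pi3-\phi)[\tan\phi+\tan(\frac\pi3-\phi)]\le-\frac53$. The function $(1-y^2)T_+=2\sqrt3c_0+4y-y^3$ is concave and lies above its chord. Hence

$$
T_-\ge(8-5y)/3,\qquad(1-y^2)T_+\ge3.46+2.5y. \tag{20}
$$

Put $v=1-y^2$ and note that $8/y-5\ge3+4v$. Equations (17), (18) and (20) give

$$
PT_-+F[h]-20Q\ge yv\,(0.201-0.567v+0.78v^2)\ge0.
$$

Equations (17), (19) and (20) give

$$
PT_+-F[h]-30Q\ge1.51-4.19y-2.05y^2+10.68y^3-3.86y^5.
$$

On $[0,0.6]$, the bounds $y^5\le0.36y^3$ and $y^3\ge y^2-y/4$ show that this polynomial is at least $1.51-6.52y+7.24y^2>0$. On $[0.6,1]$ it is increasing. This completes the proof of Eq. (13).

The averages in Eq. (14) are elementary. One has

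$$
\frac{\langle D_q\rangle}3=\Bigl[(1-s)\int_0^{\pi/6}+\,s\int_0^{\pi/2}\Bigr]\cos3\phi\,\cos^q\!\phi\,d\phi,
$$

and $(q+3)\cos3\phi\cos^q\phi=(4\cos^{q+2}\phi\sin\phi)'+(q-1)\cos^{q+1}\phi$. Define

$$
W=\int_0^1(1-v^2)^\zeta dv,\qquad w=\int_0^{1/2}(1-v^2)^\zeta dv,\qquad V=(3/4)^\zeta. \tag{21}
$$

Reducing the power $p$ to $\beta$ by one integration by parts, we find

$$
\langle D_\beta\rangle=\frac{3(1-s)W}{\beta+3}\,\zeta\,(\alpha_*-\alpha),\qquad\langle h\rangle=\frac{3(1-s)W}{\beta+3}\,\Omega, \tag{22}
$$

where

$$
\alpha_*=\frac{\frac32V-(1-2\zeta)(w+W)}{\zeta W}, \tag{23}
$$

$$
\Omega=p\,[2-(4-\alpha)\zeta]+p(p-1)\Bigl(1-\frac wW\Bigr)-\frac{3(2p+1)V}{4W}. \tag{24}
$$

With $\Theta=\omega\Omega/\zeta$, Eqs. (10), (14) and (22) give an explicit criterion, valid for any trial value $\alpha\in[3.1,3.4]$:

$$
z_n\le\zeta\quad\text{if}\quad\alpha\le\alpha_*-\frac\Theta{20},\qquad\qquad z_n\ge\zeta\quad\text{if}\quad\alpha\ge\alpha_*+\frac\Theta{30}. \tag{25}
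$$

We now apply it uniformly in $n$. The first three moments of $-\ln(1-v^2)$ on $[0,1]$ are $0.6137\ldots$, $1.0867\ldots$ and $3.113\ldots$. Its integral over $[0,1/2]$ is $0.04522\ldots$, and that of its square is below $0.008$. For $\zeta\le1/5$, Taylor's theorem gives

$$
W=1-(0.61370\ldots)\zeta+\theta_1\zeta^2,\quad w=\tfrac12-(0.04522\ldots)\zeta+\theta_2\zeta^2,\quad V=1-\zeta\ln\tfrac43+\theta_3\zeta^2,
$$

with $\theta_1\in[0.439,0.544]$, $\theta_2\in[0,0.004]$ and $\theta_3\in[0.04,0.042]$. Hence

$$
3.227-1.81\zeta+1.09\zeta^2\le W\alpha_*\le3.228-1.69\zeta+0.88\zeta^2,
$$

and comparison with the expansion of $W$ gives $3.225<\alpha_*<3.3$.

Since $w\ge W/2$ and $V\ge W$, Eq. (24) gives $\Omega\le1.25+3\zeta$. The maximum in Eq. (16) is at most $\frac43(1-\frac54\zeta)$, so $\omega/\zeta\le2(1-2\zeta)(1-\zeta/2)$. Thus $\Theta\le5/2$. The first condition in Eq. (25) therefore holds at $\alpha=3.1$, and the second at $\alpha=3.4$, for all $n\ge2$. This proves Eq. (1).

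For small $n$, direct substitution in Eq. (25) does better. The table gives the trial values, with the corresponding rounded pairs $(\alpha_*,\Theta)$.

| $n$ | lower trial $\alpha$ | upper trial $\alpha$ | proved range of $z_n$ | heuristic [4] | simulation [4] |
|---|---|---|---|---|---|
| 2 | 3.19 (3.260, 1.28) | 3.31 (3.260, 1.36) | [0.1883, 0.1927] | 0.1667 | 0.190(2) |
| 3 | 3.16 (3.248, 1.68) | 3.31 (3.248, 1.77) | [0.1160, 0.1202] | 0.1000 | 0.12 |
| 4 | 3.14 (3.243, 1.89) | 3.31 (3.242, 1.97) | [0.0838, 0.0876] | 0.0714 | 0.09 |

The ranges agree with the simulations to the quoted precision, and the first contains the finer numerical estimate $z_2=0.19035(15)$ of Ref. [5]. Neglecting the dependence of $A$ on $y$ leads to the equation $\alpha=\alpha_*$. Its roots are $\zeta\approx0.1901$, $0.1177$ and $0.0853$ for $n=2,3,4$, and $\zeta\simeq[(6-4\ln2)n]^{-1}$ for large $n$. These roots are approximations whose error is controlled by Eq. (25); we do not claim that they are exact.

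In summary, the mass exponent of one-dimensional aggregation-annihilation exists, is shared by the lattice and Brownian models, and has been located to within five percent for every number of species and to about one percent for two. It always exceeds the value obtained from the rate equations by a change of time. As a consequence, the mean-field invariant $m\,c^{-(2n-2)/(2n-1)}$ of Ref. [4] is not conserved on the line, even asymptotically: it grows with the positive exponent $z_n-1/(4n-2)$. A closed form for $z_n$ and the shape of the mass distribution remain open.
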